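\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EEw}{\EE_\omega}
\newcommand{\EEi}{\EE_\infty}
\newcommand{\RRw}{\RR_\omega}
\newcommand{\RRi}{\RR_\infty}
\newcommand{\SSw}{\mathcal{S}_\omega}
\newcommand{\NF}{\m{NF}}
\newcommand{\PosF}{\mathcal{P}\m{os}_\FF}
\newcommand{\conv}{\leftrightarrow^*}
\newcommand{\enc}{\mathrel{\dot{\unrhd}}}
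\newcommand{\penc}{\mathrel{\dot{\rhd}}}
\newcommand{\dg}[1]{\langle #1 \rangle}

\begin{document}

\title{Ordered Completion without Total Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ordered completion finds a canonical presentation of its input whenever one
is compatible with the given reduction order, provided the order is total on
ground terms. Hirokawa, Middeldorp, Sternagel, and Winkler list the general
case as an open problem. In this paper we solve it in the negative. We
present eight equations with a finite, simply terminating, canonical
presentation for which no complete presentation can be reached by deducing
extended critical pairs, whatever the order and the strategy. In the presence
of simplification, allowing all overlaps at non-variable positions does not
restore completeness. We then show that it is restored, for every reduction
order and without any restriction on simplification, if unorientable
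equations are also extended by one function symbol at a time. The resulting
theorem contains the ground-total one as a special case. Finally, we prove
that it is undecidable whether a finite failing run has missed a complete
presentation.
\end{abstract}

\maketitle

\section{Introduction}

The completion procedure of Knuth and Bendix~\cite{KB70} takes a set of
equations and a reduction order, and tries to compute an equivalent rewrite
system that is terminating and confluent. It may fail on an unorientable
equation even if such a system exists. Ordered completion, due to Bachmair,
Dershowitz, and Plaisted~\cite{BDP89}, keeps unorientable equations and lets
them take part in critical pairs. One hopes that this makes the procedure
\emph{complete}: if the input has a complete presentation that is compatible
with the order, then every fair and simplifying run should find one.

Completeness is known for ground-total orders~\cite{BDP89} and, for a
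variant of the inference system, for linear equations~\cite{D91}. Hirokawa,
Middeldorp, Sternagel, and Winkler gave new and formalized proofs of both
results~\cite[Theorems~8.10 and~8.23]{HMSW19} and stated the general case as
an open problem~\cite[Section~9]{HMSW19}. The general case matters because
some canonical systems are not compatible with any ground-total
order~\cite{D91}, and because the orders found by termination tools need not
have ground-total extensions~\cite{WM10}. The inference system allows a run to
guess arbitrary consequences of the input, so the issue is whether critical
pairs suffice. We show that they do not. The following example contains the
main idea.

\begin{exa}\label{exa:intro}
Consider the equation $\m{a} \approx \m{b}$ together with the rules
\begin{align*}
\m{c}(x,x) &\to \m{f}(x) &
\m{f}(\m{a}) &\to \m{g}(\m{c}(\m{a},\m{b})) &
\m{e}(x,x) &\to \m{a} \\
&&
\m{f}(\m{b}) &\to \m{g}(\m{c}(\m{a},\m{b})) &
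\m{e}(x,\m{g}(x)) &\to \m{d}
\end{align*}
Orienting the equation in either direction destroys termination. All extended
critical pairs are joinable, so ordered completion is stuck. However, the
term $w = \m{c}(\m{a},\m{b})$ satisfies
$w \leftrightarrow \m{c}(\m{a},\m{a}) \to \m{f}(\m{a}) \to \m{g}(w)$, and thus
$\m{a} \leftarrow \m{e}(w,w) \conv \m{e}(w,\m{g}(w)) \to \m{d}$. This leads to
the canonical presentation
\begin{align*}
\m{c}(x,x) &\to \m{f}(x) & \m{a} &\to \m{d} & \m{e}(x,x) &\to \m{d} \\
\m{g}(\m{f}(\m{d})) &\to \m{f}(\m{d}) & \m{b} &\to \m{d} &
\m{e}(x,\m{g}(x)) &\to \m{d}
\end{align*}
A single reduction order contains both sets of rules
(Example~\ref{exa:order}).
\end{exa}

In this example one might blame the choice of the order. Our main
counterexample (Theorem~\ref{thm:critical}) rules this out. It has a finite
canonical presentation, but for \emph{no} reduction order does \emph{any} run
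reach a complete presentation if it deduces only extended critical pairs of
non-trivial equations and rules.

Complete procedures for arbitrary reduction orders do exist. Bofill, Godoy,
Nieuwenhuis, and Rubio~\cite{BGNR03} obtained the first one and thereby solved
Problem~34 of the RTA list~\cite{RTA}. It is based on ordered paramodulation
and does not simplify equations by rewriting. Bofill and Rubio~\cite{BR13}
later added simplification, in a calculus on marked terms where the marks
constrain rewriting. Neither procedure is ordered completion in the usual
sense. We show that some constraint of this kind is unavoidable: with
ordinary simplification, even unrestricted paramodulation into non-variable
positions is incomplete (Theorem~\ref{thm:paramodulation}).

On the positive side, we prove completeness for arbitrary reduction orders and
arbitrary equations while leaving all inference rules of ordered completion
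as they are (Theorem~\ref{thm:completeness}). Only fairness is strengthened.
For a persistent unorientable equation $\ell \approx r$, a run must also
consider the equations $f(\dots,\ell,\dots) \approx f(\dots,r,\dots)$. The
precise condition is void for ground-total orders, so the classical theorem
is a special case. Such a run may diverge where ordered completion would stop
with failure. Every complete procedure has this drawback
(Theorem~\ref{thm:undecidable}).

Section~\ref{sec:preliminaries} fixes notation and recalls ordered completion.
The counterexamples are presented in Section~\ref{sec:incompleteness} and the
completeness theorem in Section~\ref{sec:completeness}. These two sections
can be read independently. Undecidability is treated in
Section~\ref{sec:undecidability}, and Section~\ref{sec:conclusion} lists some
remaining questions. Each of Sections~\ref{sec:incompleteness}
to~\ref{sec:undecidability} closes with remarks on the origin of its ideas.

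\section{Preliminaries}\label{sec:preliminaries}

We use the standard notions of term rewriting~\cite{BN98} and follow the
notation of~\cite{HMSW19}.

\subsection{Rewrite Systems}

Terms are built from a signature $\FF$ and infinitely many variables. The set
of non-variable positions of $t$ is $\PosF(t)$. We abbreviate equational
system to ES and term rewrite system to TRS. We write $\EE^\pm$ for the
symmetric closure of $\EE$, and $\NF(\RR)$ for the set of normal forms of
$\RR$. An equation $t \approx t$ is \emph{trivial}. A \emph{reduction order}
is a well-founded order on terms that is closed under contexts and
substitutions.

A \emph{complete presentation} of $\EE$ is a terminating and confluent TRS
$\RR$ over the same signature with ${\conv_\RR} = {\conv_\EE}$. A TRS is
\emph{reduced} if its right-hand sides are normal forms and no left-hand side
is reducible by another rule. A reduced complete presentation is
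\emph{canonical}. We need two results of M\'etivier~\cite{M83}; see
also~\cite[Theorems~4.7 and~4.11]{HMSW19}.

\begin{thm}\label{thm:metivier}
If a reduction order contains a (finite) complete presentation of $\EE$ then
it contains a (finite) canonical presentation of $\EE$. The latter is unique
up to renaming of variables.
\end{thm}

We write $s \enc t$ if some subterm of $s$ is an instance of $t$, and
$s \penc t$ if in addition $s$ is not a variant of $t$. Given a reduction
order $>$, the order
\[
{\succ} = ({\enc} \cdot ({>} \cup {\penc}) \cdot {\enc})^+
\]
is well-founded~\cite[Lemma~2.3]{HMSW19}. It does not distinguish between
variants of a term.

Several termination proofs below interpret terms in $\mathbb{N}^2$. For
$x, y \in \mathbb{N}^2$ we write $x \gg y$ if $x \neq y$ and $x \geqslant y$
holds componentwise. Furthermore, $|x|$ is the sum of the two components,
$x \sqcap y$ is the componentwise minimum, and $\dg{n} = (n,n)$. Note that
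$x \gg y$ implies $|x| > |y|$. If all function symbols are interpreted by
functions that are strictly monotone in every argument, then comparing values
by $\gg$ under all assignments yields a reduction order.

\begin{exa}\label{exa:order}
Both TRSs of Example~\ref{exa:intro} are contained in the order induced by
\begin{align*}
\m{a} &= (1,0) & \m{g}(x) &= x + \dg{1} & \m{f}(x) &= \dg{8^{|x|}} \\
\m{b} &= (0,1) & \m{e}(x,y) &= x + y + \dg{1} &
\m{c}(x,y) &= \dg{8^{|x \sqcap y|} + |x| + |y| + 1}
\end{align*}
and $\m{d} = \dg{0}$. For instance, $\m{f}(\m{a})$ and $\m{f}(\m{b})$ have the
value $\dg{8}$ whereas $\m{g}(\m{c}(\m{a},\m{b}))$ has the value $\dg{5}$.
\end{exa}

\subsection{Ordered Completion}

Let $>$ be a reduction order. The TRS $\EE^>$ consists of all rules
$\ell\sigma \to r\sigma$ with $\ell \approx r \in \EE^\pm$ and
$\ell\sigma > r\sigma$. A rewrite step from $s$ that uses an instance of a
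rule $\ell \to r$ or an equation $\ell \approx r$ is \emph{proper} if
$s \penc \ell$.

\begin{defi}[Ordered Completion~\cite{BDP89,HMSW19}]
The following inference rules act on states $(\EE,\RR)$.
\begin{itemize}
\item \textsf{deduce}: add $s \approx t$ to $\EE$ if some term rewrites to
both $s$ and $t$ in one step of $\RR \cup \EE^\pm$.
\item \textsf{orient}: replace $s \approx t$ or $t \approx s$ by the rule
$s \to t$ if $s > t$.
\item \textsf{delete}: remove a trivial equation.
\item \textsf{simplify}: rewrite one side of an equation by an $\RR$-step or a
proper $\EE^>$-step.
\item \textsf{compose}: rewrite the right-hand side of a rule by a step of
$\RR \cup \EE^>$.
\item \textsf{collapse}: replace a rule $t \to s$ by the equation $u \approx s$
if $t \to u$ is a proper step of $\RR \cup \EE^>$.
\end{itemize}
An equation or rule is not used to rewrite itself.
\end{defi}

A \emph{run} is a sequence of states $(\EE_i,\RR_i)_{i \geqslant 0}$ with
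$\RR_0 = \varnothing$ in which each state is obtained from its predecessor by
an inference rule. A finite run is continued by repeating its last state. The
unions of all $\EE_i$ and of all $\RR_i$ are denoted by $\EEi$ and $\RRi$. We
have $\RRi \subseteq {>}$ and $\EEi \cup \RRi \subseteq {\conv_{\EE_0}}$, and
all states have the same conversion relation. The \emph{persistent} equations
and rules, which belong to all but finitely many states, form the
\emph{limit} $(\EEw,\RRw)$. We put $\SSw = \RRw \cup \EEw^>$.

Let $\ell_1 \approx r_1$ and $\ell_2 \approx r_2$ be variable-disjoint variants
of equations in $\EE^\pm$, let $p \in \PosF(\ell_2)$, and let $\mu$ be a most
general unifier of $\ell_1$ and $\ell_2|_p$. The equation
$\ell_2[r_1]_p\mu \approx r_2\mu$ is a \emph{paramodulant} of $\EE$. It is an
\emph{extended critical pair} if $r_1\mu \not> \ell_1\mu$ and
$r_2\mu \not> \ell_2\mu$. It is \emph{prime} if moreover the proper subterms
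of $\ell_1\mu$ are normal forms of $\EE^>$.

\begin{defi}[Fairness]
A run is \emph{fair} if every prime extended critical pair of
$\EEw \cup \RRw$ belongs to ${\downarrow_{\SSw}} \cup {\leftrightarrow_{\EEi}}$.
A state $(\EE,\RR)$ is \emph{simplified} if $\RR$ is reduced and the equations
in $\EE$ are non-trivial, unorientable, and irreducible by $\RR$. A run is
\emph{simplifying} if its limit is simplified.
\end{defi}

In these terms, \cite[Theorem~8.10]{HMSW19} states that a fair and simplifying
run has $\EEw = \varnothing$ and yields the canonical presentation, provided
$>$ is ground-total and contains a complete presentation of $\EE_0$.

\section{Incompleteness Results for Ordered Completion}
\label{sec:incompleteness}

We first modify Example~\ref{exa:intro} such that the equations dictate their
own orientation. This is done in two versions, one for extended critical pairs
and one for paramodulants. Afterwards we turn to linear equations.

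\subsection{Two Equational Systems}

We abbreviate $\m{s}(\m{0})$ to $\m{1}$ and put
\[
t_1(x) = \m{g}(\m{c}(\m{p}(x),\m{q}(x),\m{0})) \qquad
t_2(x) = \m{g}(\m{c}(\m{e}(\m{0},\m{0},x),\m{h}(\m{0},x),\m{0}))
\]

\begin{defi}
For $j \in \{1,2\}$ the TRS $\cB_j$ consists of the seven rules
\begin{align*}
\m{f}(\m{p}(x),z) &\to t_j(x) & \m{c}(x,x,z) &\to \m{f}(x,\m{0}) \\
\m{f}(\m{q}(x),z) &\to t_j(x) & \m{e}(z,z,\m{s}(x)) &\to \m{p}(\m{s}(x)) \\
\m{f}(\m{0},z) &\to \m{0} & \m{e}(z,\m{g}(z),\m{1}) &\to \m{0} \\
&& \m{h}(z,\m{s}(x)) &\to \m{q}(\m{s}(x))
\end{align*}
The ES $\cA_j$ consists of these rules, read as equations, and
$\m{p}(\m{1}) \approx \m{q}(\m{1})$. The TRS $\cC_j$ extends $\cB_j$ by
$\m{p}(\m{1}) \to \m{0}$, $\m{q}(\m{1}) \to \m{0}$, and
$\m{g}(\m{0}) \to \m{0}$.
\end{defi}

In this subsection and the next two, $w$ denotes the term
$\m{c}(\m{p}(\m{1}),\m{q}(\m{1}),\m{0})$. Note that $t_1(\m{1}) = \m{g}(w)$ and
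$t_2(\m{1}) \to_{\cB_2}^* \m{g}(w)$.

\begin{lem}\label{lem:termination}
The TRS $\cC_j$ is contained in a reduction order with the subterm property.
\end{lem}
\begin{proof}
Take $\m{0} = \dg{0}$, $\m{s}(x) = \m{g}(x) = x + \dg{1}$, and
\begin{align*}
\m{p}(x) &= \dg{|x|} + (1,0) & \m{e}(x,y,z) &= \dg{|x|+|y|+|z|} + (2,0) \\
\m{q}(x) &= \dg{|x|} + (0,1) & \m{h}(x,y) &= \dg{|x|+|y|} + (0,2) \\
\m{f}(x,y) &= \dg{8^{|x|} + |y|} &
\m{c}(x,y,z) &= \dg{8^{|x \sqcap y|} + |x|+|y|+|z|+1}
\end{align*}
These functions are strictly monotone and their values exceed each argument.
This gives the subterm property, which takes care of all rules with right-hand
side $\m{0}$. Three further rules decrease since
$\m{c}(x,x,z) \gg \dg{8^{|x|}} = \m{f}(x,\m{0})$,
$\m{e}(z,z,y) \gg \m{p}(y)$, and $\m{h}(z,y) \gg \m{q}(y)$. For the remaining
two rules let $n = |x|$. Their left-hand sides have a value of at least
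$\dg{8^{2n+1}}$. Because $(n+2,n) \sqcap (n,n+2) = \dg{n}$, the value of
$t_2(x)$ is $\dg{8^{2n} + 4n + 6}$, which is smaller. The value of $t_1(x)$ is
smaller still.
\end{proof}

\begin{lem}\label{lem:canonical}
The TRS $\cC_j$ is a canonical presentation of $\cA_j$. The TRS $\cB_j$ is
reduced, terminating, and confluent.
\end{lem}
\begin{proof}
In $\cA_j$ we have
$w \leftrightarrow \m{c}(\m{p}(\m{1}),\m{p}(\m{1}),\m{0}) \to
\m{f}(\m{p}(\m{1}),\m{0}) \to^+ \m{g}(w)$ and therefore
\[
\m{q}(\m{1}) \leftrightarrow \m{p}(\m{1}) \leftarrow \m{e}(w,w,\m{1}) \conv
\m{e}(w,\m{g}(w),\m{1}) \to \m{0}
\]
Hence $w \conv \m{c}(\m{0},\m{0},\m{0}) \to^+ \m{0}$ and
$\m{g}(\m{0}) \conv \m{g}(w) \conv w \conv \m{0}$. So $\cA_j$ and $\cC_j$ have
the same conversion relation. Both TRSs are reduced by inspection and
terminating by Lemma~\ref{lem:termination}. There are no critical pairs in
$\cB_j$. The only critical pairs of $\cC_j$ are
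$\m{f}(\m{0},z) \approx t_j(\m{1})$ and
$\m{e}(\m{0},\m{0},\m{1}) \approx \m{0}$, and all four terms have the normal
form $\m{0}$.
\end{proof}

Every rule of $\cB_j$ erases the variable $z$. This is what fixes the
orientation.

\begin{lem}\label{lem:forced}
Let $>$ be a reduction order that contains a complete presentation of $\cA_j$.
Then $\cC_j \subseteq {>}$, and the terms $\m{p}(\m{1})$ and $\m{q}(\m{1})$ are
incomparable.
\end{lem}
\begin{proof}
Let $\RR \subseteq {>}$ be a complete presentation and let
$\ell \to r \in \cC_j$. Suppose $\ell \in \NF(\RR)$. If the rule belongs to
$\cB_j$ then renaming $z$ in $\ell$ into a fresh variable gives a second normal
form that is convertible with $\ell$. Otherwise the proper subterm $\m{0}$ of
$\ell$ is such a normal form. Both contradict confluence. It follows that
$\NF(\RR) \subseteq \NF(\cC_j)$. The $\RR$-normal form of $\ell$ is thus a
$\cC_j$-normal form convertible with $\ell$, so it equals $r$. Hence
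$\ell \to_\RR^+ r$ and $\ell > r$.

Now suppose $u > v$ where $\{u,v\} = \{\m{p}(\m{1}),\m{q}(\m{1})\}$. Then
\[
\m{f}(v,\m{0}) > \m{g}(w) > \m{g}(\m{c}(v,v,\m{0})) > \m{g}(\m{f}(v,\m{0}))
\]
and closure under contexts produces an infinite descending sequence.
\end{proof}

In particular, no complete presentation of $\cA_j$ is compatible with a
ground-total order. Since $\cA_j$ is not linear either, we are in the case
left open in~\cite{HMSW19}.

\subsection{Critical Runs}

We call a run \emph{critical} if every application of \textsf{deduce} adds an
extended critical pair of the rules and non-trivial equations of the current
state. Nothing else is assumed. The pairs need not be prime, and the other
inference rules may be applied in any order or not at all. (Trivial equations
are excluded as premises because overlaps with $r \approx r$ would simulate
overlaps with a right-hand side $r$. These are the subject of the next
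subsection.)

\begin{thm}\label{thm:critical}
The ES $\cA_1$ has a finite canonical presentation. For every reduction order
$>$ that contains a complete presentation of $\cA_1$ the following holds.
\begin{enumerate}
\item There is a fair and simplifying critical run from $\cA_1$.
\item In every critical run from $\cA_1$ the equation
$\m{p}(\m{1}) \approx \m{q}(\m{1})$ persists, and the convertible terms
$\m{p}(\m{1})$ and $\m{0}$ are normal forms of all $\RR_i \cup \EE_i^>$.
\end{enumerate}
Consequently, there is no reduction order and no critical run from $\cA_1$ for
which $\RRw$ or $\SSw$ is a complete presentation of $\cA_1$.
\end{thm}
\begin{proof}
The presentation is $\cC_1$. By Lemma~\ref{lem:forced} we have
$\cB_1 \subseteq {>}$, and $\m{p}(\m{1})$ and $\m{q}(\m{1})$ are incomparable.
Let
\[
\cI = \cB_1 \cup \{ \m{f}(\m{p}(\m{1}),z) \to \m{g}(w),\
\m{f}(\m{q}(\m{1}),z) \to \m{g}(w) \}
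\]
The two additional rules are instances of rules in $\cB_1$. The right-hand
sides of $\cI$ and the terms $\m{p}(\m{1})$ and $\m{q}(\m{1})$ are normal forms
of $\cB_1$. Moreover, if $\ell \to r \in \cI$ then $r$ is the only term to
which $\ell$ rewrites in one $\cB_1$-step.

We claim that in every state of a critical run, up to renaming, all rules
belong to $\cI$ and every equation belongs to $\cI^\pm$, is
$\m{p}(\m{1}) \approx \m{q}(\m{1})$, or has the form $t \approx t$ with
$t \in \NF(\cB_1)$. The initial state has this property. Consider a state
$(\EE,\RR)$ that has it. Every step of $\RR \cup \EE^>$ is a $\cB_1$-step.
Hence \textsf{compose} is not applicable, while \textsf{simplify} and
\textsf{collapse} can only turn a member of $\cI^\pm$ into $r \approx r$ for a
right-hand side $r$ of $\cI$. The rules \textsf{orient} and \textsf{delete}
clearly preserve the property.

It remains to consider \textsf{deduce}. Since $\cI \subseteq {>}$, an extended
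critical pair uses members of $\cI$ from left to right only. Two members of
$\cI$ overlap only at the root, and the result is $r \approx r$ for a
right-hand side $r$ of $\cI$. Overlapping
$\m{p}(\m{1}) \approx \m{q}(\m{1})$ with itself gives
$\m{p}(\m{1}) \approx \m{p}(\m{1})$ or $\m{q}(\m{1}) \approx \m{q}(\m{1})$. The
only other overlaps apply $\m{p}(\m{1}) \approx \m{q}(\m{1})$, in one of its
two directions, to the first argument of a left-hand side with root $\m{f}$.
They give the two additional members of $\cI$. This proves the claim.

Statement~(2) follows, as no inference rule can remove
$\m{p}(\m{1}) \approx \m{q}(\m{1})$. For statement~(1), apply \textsf{orient}
seven times. The resulting state
$(\{\m{p}(\m{1}) \approx \m{q}(\m{1})\},\cB_1)$ is simplified, and its extended
critical pairs, which we have just listed, are joinable in $\cB_1$.

Finally, if $\RRw$ or $\SSw$ were a complete presentation for some order, then
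this order would contain a complete presentation, and (2) would give a
contradiction.
\end{proof}

\subsection{Paramodulation}

The ES $\cA_1$ can be completed by also overlapping
$\m{p}(\m{1}) \approx \m{q}(\m{1})$ with the right-hand side $t_1(x)$. In
$t_2(x)$ the symbols $\m{p}$ and $\m{q}$ appear only after further rewriting,
and simplification discards the equations that would expose them.

\begin{thm}\label{thm:paramodulation}
Normalizing both sides of a paramodulant of $\cA_2$ with $\cB_2$ yields a
trivial equation or, up to symmetry, $\m{p}(\m{1}) \approx \m{q}(\m{1})$.
Hence, for every reduction order that contains a complete presentation of
$\cA_2$, there is a simplifying run from $\cA_2$ with $\EEw \neq \varnothing$
in which every paramodulant of $\EEw \cup \RRw$ has a variant in $\EEi$.
\end{thm}
\begin{proof}
Let $e$ denote the equation $\m{p}(\m{1}) \approx \m{q}(\m{1})$, in either
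direction, and recall that $\cB_2$ is terminating and confluent. If both
premises stem from $\cB_2^\pm$ then the sides of the paramodulant are
convertible in $\cB_2$ and have the same normal form. If both premises are $e$
then the paramodulant is trivial. If a member of $\cB_2^\pm$ is applied to a
side of $e$ then normalization restores $e$.

Suppose that $e$ is applied to a side of a rule in $\cB_2$. The non-variable
subterms that unify with a side of $e$ are $\m{p}(x)$ and $\m{q}(x)$ in two
left-hand sides, and the right-hand sides $\m{p}(\m{s}(x))$ and
$\m{q}(\m{s}(x))$. The paramodulants are
\begin{align*}
\m{f}(\m{q}(\m{1}),z) &\approx t_2(\m{1}) &
\m{f}(\m{p}(\m{1}),z) &\approx t_2(\m{1}) &
\m{q}(\m{1}) &\approx \m{e}(z,z,\m{1}) &
\m{p}(\m{1}) &\approx \m{h}(z,\m{1})
\end{align*}
The first two are joinable and the last two normalize to $e$.

The run first adds the finitely many paramodulants of $\cA_2$ by
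\textsf{deduce}. It then orients the rules of $\cB_2$, which is possible by
Lemma~\ref{lem:forced}, and applies \textsf{simplify} and \textsf{delete}
exhaustively. Only $\cB_2$ and the unorientable equation $e$ remain.
\end{proof}

So no fairness condition that asks only for overlaps at non-variable positions
makes ordered completion complete. Moreover, a procedure that generates only
paramodulants, and simplifies them before using them, makes no progress once
$\cB_2$ is oriented.

\subsection{Linear Systems}

Devie's theorem for linear equations~\cite{D91} concerns an inference system
that does not rewrite with oriented instances of equations, and the fairness
condition in~\cite[Definition~8.16]{HMSW19} accordingly joins critical pairs
with $\RRw$ instead of $\SSw$. For ordered completion with its usual notion of
fairness, linearity is not enough.

\begin{thm}\label{thm:linear}
There are a finite linear ES, a reduction order that contains a finite complete
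presentation of it, and a fair and simplifying run with
$\EEw \neq \varnothing$.
\end{thm}
\begin{proof}
We omit the parentheses after the unary symbols $\m{m}$, $\m{P}$, $\m{Q}$,
$\m{p}$, and $\m{q}$. Let
$\EE = \{ \m{a} \approx \m{b},\ \m{p}x \approx \m{q}x,\
\m{P}x \approx \m{Q}x \}$ and $(v_1,v_2,v_3) = (\m{a},\m{p}x,\m{P}x)$. The TRS
$\cB$ consists of the following rules, where $1 \leqslant i \leqslant 3$:
\begin{align*}
\m{mQpa} &\to \m{t} & \m{Qqb} &\to \m{Pqa} & \m{k}_i(\m{t},x) &\to v_i \\
\m{mPqb} &\to \m{d} & \m{mPqa} &\to \m{mPpb} & \m{k}_i(\m{d},x) &\to \m{d}
\end{align*}
In $\EE \cup \cB$ we have
$\m{t} \leftarrow \m{mQpa} \conv \m{mPqb} \to \m{d}$ and hence
$v_i \conv \m{d}$. Let $\cC$ be the TRS that rewrites each of $\m{a}$,
$\m{b}$, $\m{t}$, $\m{p}x$, $\m{q}x$, $\m{P}x$, $\m{Q}x$, $\m{md}$, and
$\m{k}_i(\m{d},x)$ to $\m{d}$. Its rules are consequences of $\EE \cup \cB$, it
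has no critical pairs, and it rewrites all sides in $\EE \cup \cB$ to $\m{d}$.
Furthermore, let
\[
\cO = \{ \m{qa} \to \m{pa},\ \m{pb} \to \m{qb},\ \m{Ppa} \to \m{Qpa},\
\m{Qqa} \to \m{Pqa} \}
\]

We show that $\cU = \cB \cup \cC \cup \cO$ terminates. The number of
occurrences of function symbols other than $\m{d}$ is preserved by $\cO$ and
the two rules in the middle column of $\cB$, and decreased by all other rules.
These six rules preserve the shape of a term. Each of their steps either
replaces a subterm in the list
\[
\m{Qpb},\ \m{Qqb},\ \m{Qqa},\ \m{Pqa},\ \m{Ppa},\ \m{Qpa},\ \m{Ppb},\ \m{Pqb}
\]
by a later one, or contracts a redex $\m{qa}$ or $\m{pb}$ that is not an
argument of $\m{P}$ or $\m{Q}$. The latter happens at most once per leaf. So
${>} = {\to_\cU^+}$ is a reduction order, and $\cC \subseteq {>}$ is a complete
presentation of $\EE \cup \cB$.

The sides of the equations in $\EE$ have no $\cU$-reduct other than $\m{d}$,
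so these equations are unorientable. Starting from $\EE \cup \cB$ and orienting
$\cB$ we obtain the simplified state $(\EE,\cB)$. Note that
$\cO \subseteq \EE^>$. Overlaps that apply a rule of $\cO$ backwards violate the
order condition. Up to symmetry this leaves seven non-trivial extended critical
pairs. Four of them are single $\EE$-steps:
\begin{align*}
\m{Pqb} &\approx \m{Pqa} & \m{Qqa} &\approx \m{Pqa} &
\m{mPpa} &\approx \m{mPpb} & \m{mPqb} &\approx \m{mPpb}
\end{align*}
The others are $\m{mQpb} \approx \m{t}$, $\m{mQqb} \approx \m{d}$, and
$\m{mPqa} \approx \m{d}$. They are joinable in $\cB \cup \cO$ because
\begin{gather*}
\m{mQpb} \to \m{mQqb} \to \m{mPqa} \to \m{mPpa} \to \m{mQpa} \to \m{t} \\
\m{mQqb} \to \m{mPqa} \to \m{mPpb} \to \m{mPqb} \to \m{d}
\end{gather*}
Hence the run is fair.
\end{proof}

The two rules for $\m{e}$ used in this section go back to Huet's example of a
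non-confluent TRS without critical pairs~\cite{H80}. That example needs a
non-terminating rule $\m{c} \to \m{g}(\m{c})$. The new ingredient here is a way
to obtain $w \conv \m{g}(w)$ from an unorientable equation and rules that
remain terminating when the canonical presentation is added. The
incomparability argument in Lemma~\ref{lem:forced} is of the same kind as
Devie's~\cite{D91}. We are not aware of earlier versions of the three theorems.

\section{Completeness for Arbitrary Reduction Orders}\label{sec:completeness}

In all counterexamples above an unorientable equation is applied below a
variable position of a redex. We now strengthen fairness in such a way that
these peaks become critical. Throughout the section we fix a reduction order
$>$ and a run.

\subsection{Extension Fairness}

A \emph{refinement} of $>$ is a well-founded order $\sqsupset$ on terms that
contains $>$ and is closed under contexts. It need not be closed under
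substitutions. A pair of terms is \emph{level} if the terms are distinct and
incomparable in $\sqsupset$.

\begin{defi}[Extension Fairness]
An \emph{extension} of $\ell \approx r$ is an equation
\[
f(x_1,\dots,x_{i-1},\ell,x_{i+1},\dots,x_n) \approx
f(x_1,\dots,x_{i-1},r,x_{i+1},\dots,x_n)
\]
where $f \in \FF$ and the $x_k$ are distinct fresh variables. A fair run is
\emph{extension fair} if there is a refinement of $>$ with the following
property: whenever an equation in $\EEw$ has a level instance, each of its
extensions has a variant in $\EEi^\pm$.
\end{defi}

One may always take ${\sqsupset} = {>}$, and then exactly the non-trivial
unorientable equations in $\EEw$ have to be extended. If $>$ has a total
refinement then every fair run is extension fair. This is the case when $>$ is
ground-total: by~\cite[Lemmata~8.1 and~8.2]{HMSW19} such an order extends to a
ground-total reduction order on a signature with a fresh constant for every
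variable, and we compare terms after replacing variables by these constants.

Extensions require no new inference rule. If $s \approx t$ is an extension of
an equation in the current state, then \textsf{deduce} adds $s \approx s$ from
$s \leftarrow t \to s$ and afterwards $s \approx t$ from $s \leftarrow s \to t$.

\begin{exa}
In Example~\ref{exa:intro} the extension
$\m{c}(\m{a},y) \approx \m{c}(\m{b},y)$ overlaps with
$\m{c}(x,x) \to \m{f}(x)$. This gives $w \approx \m{f}(\m{b})$, which is
simplified and oriented into $\m{g}(w) \to w$. An overlap with
$\m{e}(x,\m{g}(x)) \to \m{d}$ then gives $\m{e}(w,w) \approx \m{d}$, which
simplifies to the missing equation $\m{a} \approx \m{d}$.
\end{exa}

From now on the run is assumed to be extension fair with refinement
$\sqsupset$.

\subsection{Labeled Conversions}

We refer to the equations in $\EEi$ and the rules in $\RRi$ as \emph{axioms}.
An equation and a rule are different axioms even if they have the same sides.
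The first lemma contains all we need to know about the removal of axioms.

\begin{lem}\label{lem:removal}
There is a well-founded order on axioms such that every non-trivial axiom that
is not persistent satisfies one of the following statements.
\begin{enumerate}
\item[(a)] Some smaller rule has the same two sides.
\item[(b)] Its sides can be named $\ell$ and $r$ such that $\ell$ rewrites to a
term $\ell'$ by a $>$-decreasing instance of a smaller axiom, and some smaller
axiom has the sides $\ell'$ and $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Assign the rank $(\{s,t\},t)$ to an equation $s \approx t$ and the rank
$(\{s\},t)$ to a rule $s \to t$, where terms are taken up to renaming. Ranks
are compared lexicographically by the multiset extension of $\succ$ and by
$\succ$. A non-trivial axiom that does not persist is removed by an inference
rule other than \textsf{delete}. For \textsf{orient} we obtain~(a).

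Otherwise a side $\ell$ is rewritten to $\ell'$ using an axiom with sides
$\ell_1$ and $r_1$ and a substitution $\tau$ such that
$\ell \enc \ell_1\tau > r_1\tau$. So $\ell > \ell'$, $\ell \enc \ell_1$, and
$\ell \succ r_1$. We check that the new axiom and the axiom used are smaller
than the removed one.
\begin{itemize}
\item For \textsf{simplify}, the multiset $\{\ell,r\}$ exceeds $\{\ell',r\}$
and $\{\ell_1\}$. If an equation is used then $\ell \penc \ell_1$, so it also
exceeds $\{\ell_1,r_1\}$.
\item For \textsf{collapse} of $\ell \to r$ we have $\ell \penc \ell_1$, and
thus $\ell \succ \ell', r, \ell_1, r_1$.
\item For \textsf{compose} of $r \to \ell$, the rank $(\{r\},\ell)$ exceeds
$(\{r\},\ell')$, and $r > \ell$ gives $r \succ \ell_1, r_1$. \qedhere
\end{itemize}
\end{proof}

A \emph{step} from $s$ to a different term $t$ is given by an axiom with sides
$\ell$ and $r$, in either order, a context $C$, and a substitution $\sigma$
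such that $s = C[\ell\sigma]$ and $t = C[r\sigma]$. It is \emph{persistent} if
the axiom is. We classify and label steps as follows:
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
step & condition & label \\
\midrule
\emph{descending} & $\ell\sigma \sqsupset r\sigma$ & $\{s\}$ \\
\emph{ascending} & $r\sigma \sqsupset \ell\sigma$ & $\{t\}$ \\
\emph{level} & $(\ell\sigma,r\sigma)$ is level & $\{s,t\}$ \\
\bottomrule
\end{tabular}
\end{center}
Reversing a step does not change its label. Every $\SSw$-step is persistent and
descending. Labels are compared by the multiset extension of $\sqsupset$, which
we also denote by $\sqsupset$. The label of a step between $s$ and $t$ is at
most $\{s,t\}$.

Two terms are \emph{connected below} $M$ if there is a conversion between them
that consists of persistent steps with labels strictly smaller than $M$. This
property is preserved when the terms and the elements of $M$ are put into the
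same context.

\begin{lem}\label{lem:persistence}
Every step with label $M$ can be replaced by a conversion of persistent steps
whose labels are at most $M$. If the step is level and not persistent then its
end points are connected below $M$.
\end{lem}
\begin{proof}
We use induction on the axiom of the step. If it is persistent there is nothing
to show. In case~(a) of Lemma~\ref{lem:removal} the step is not level, and the
induction hypothesis applies to the same step with the smaller rule. In
case~(b) let $s = C[\ell\sigma]$ and $t = C[r\sigma]$ be the end points and put
$s' = C[\ell'\sigma]$. With smaller axioms we have a descending step from $s$
to $s'$, labeled $\{s\}$, and, unless $s' = t$, a step between $s'$ and $t$
whose label is at most $\{s',t\}$.
\begin{itemize}
\item If $\ell\sigma \sqsupset r\sigma$ then $M = \{s\} \sqsupset \{s',t\}$.
\item If $r\sigma \sqsupset \ell\sigma$ then $M = \{t\} \sqsupset \{s\}$.
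Moreover $r\sigma \sqsupset \ell'\sigma$, so the second step has label $M$.
\item If the step is level then $M = \{s,t\}$ strictly exceeds $\{s\}$ and
$\{s',t\}$.
\end{itemize}
In each case we conclude by applying the induction hypothesis to the new steps.
\end{proof}

The next lemma is the only place where extensions are used.

\begin{lem}\label{lem:extension}
Let $(u,v)$ be a level instance of an equation in $\EEw^\pm$ and let $C$ be a
context. Then $(C[u],C[v])$ is a level instance of an equation in $\EEw^\pm$,
or $C[u]$ and $C[v]$ are connected below $\{C[u],C[v]\}$.
\end{lem}
\begin{proof}
We use induction on $C$. The case of the empty context is trivial, so let
$C = f(\dots,D,\dots)$. If the second alternative holds for $D$ then it holds
for $C$. Otherwise $(D[u],D[v])$ is a level instance of an equation in
$\EEw^\pm$. By extension fairness $(C[u],C[v])$ is an instance of an equation
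in $\EEi^\pm$, which gives a step at the root. If this step is level and
persistent then the first alternative holds. If it is not level then its label
is strictly smaller than $\{C[u],C[v]\}$. In this case, and also if it is level
but not persistent, Lemma~\ref{lem:persistence} yields the second alternative.
\end{proof}

\begin{lem}\label{lem:peaks}
Consider a persistent descending step from $s$ to $t$ and a persistent step
from $s$ to $u$ with label $M$ that is descending or level. Then $t$ and $u$
are connected below $M$.
\end{lem}
\begin{proof}
Whether $M$ is $\{s\}$ or $\{s,u\}$, we have $M \sqsupset \{t,u\}$. By a
\emph{valley} we mean a sequence of descending steps from $t$ and a sequence of
descending steps from $u$ whose last terms are equal or linked by one step. All
labels in a valley are at most $\{t,u\}$. By Lemma~\ref{lem:persistence} it is
therefore sufficient to find a valley.

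Steps at parallel positions commute, which gives a valley. Otherwise there is
an \emph{upper} step at a position $p$, which replaces $\ell_2\sigma$ by
$r_2\sigma$, and a \emph{lower} step at a position $pq$, which replaces
$\ell_1\sigma$ by $r_1\sigma$. Here the two axioms are renamed apart. If the
positions coincide then the step to $t$ counts as the lower one. There are
three cases. We prove the first two together, by induction on the size of
$\ell_1\sigma$, and then reduce the third to them.
\begin{enumerate}
\item Suppose $q \notin \PosF(\ell_2)$ and the lower step is descending. It
takes place inside $\sigma(x)$ for a variable $x$ of $\ell_2$. Let $\sigma'$ be
obtained from $\sigma$ by performing it in $\sigma(x)$. Descending steps lead
from the result of the lower step to $s[\ell_2\sigma']_p$, and from the result
of the upper step to $s[r_2\sigma']_p$. This is a valley.

\item Suppose $q \in \PosF(\ell_2)$. Let $\mu$ be a most general unifier of
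$\ell_1$ and $\ell_2|_q$. As neither step is ascending, we have
$r_i\mu \not> \ell_i\mu$ for $i = 1,2$. So the overlap gives an extended
critical pair of $\EEw \cup \RRw$. If it is prime then fairness yields
$t \downarrow_{\SSw} u$ or $t \leftrightarrow_{\EEi} u$, and hence a valley.

If it is not prime then there is an $\SSw$-step from $s$ to some term $v$ at a
position strictly below $pq$. We pair it with each of the two given steps. In
both new peaks it is the lower step, it is descending, and its redex is smaller
than $\ell_1\sigma$. By the induction hypothesis $t$ and $v$ are connected below
$\{s\}$, and $v$ and $u$ are connected below $M$. Since $\{s\}$ is at most $M$,
the claim follows.

\item Suppose $q \notin \PosF(\ell_2)$ and the lower step is level. Then it is
the step to $u$, and $M = \{s,u\}$. We apply Lemma~\ref{lem:extension} to
$(\ell_1\sigma,r_1\sigma)$ and the context between the positions $p$ and $pq$.
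In the first alternative there is a persistent level step from $s$ to $u$ at
position $p$, again with label $M$. Now the step to $t$ counts as the lower
one, so case~(1) or~(2) applies. In the second alternative $s$ and $u$ are
connected below $M$. The step between $t$ and $s$ has the label $\{s\}$, which
is strictly smaller than $M$, so $t$ and $u$ are connected below $M$ as well.
\qedhere
\end{enumerate}
\end{proof}

\subsection{Normal Forms}

We now assume in addition that $\RR \subseteq {>}$ is a complete presentation
of $\EE_0$. If $\ell\sigma \in \NF(\RR)$ is replaced by $r\sigma$ in a step,
then $r\sigma \to_\RR^+ \ell\sigma$. Thus
\begin{equation}\label{eq:ascending}
\text{every step that replaces an $\RR$-normal form is ascending.}
\end{equation}

\begin{lem}\label{lem:descent}
If $t$ is the $\RR$-normal form of $s$ then there is a sequence of persistent
descending steps from $s$ to $t$.
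\end{lem}
\begin{proof}
We have $s \conv_{\EE_0} t$, so Lemma~\ref{lem:persistence} gives a conversion
$s = s_0, s_1, \dots, s_n = t$ of persistent steps. Choose one whose multiset
of labels is minimal. If $n > 0$ then the last step is descending
by~\eqref{eq:ascending}. Let $0 < i < n$ and suppose that the step from $s_i$
to $s_{i+1}$ is descending. If the step from $s_i$ to $s_{i-1}$ were descending
or level then Lemma~\ref{lem:peaks} would give a conversion with a smaller
multiset of labels. So the step from $s_{i-1}$ to $s_i$ is descending too.
Hence all steps are descending.
\end{proof}

For ${\sqsupset} = {>}$ the next lemma is an immediate consequence. For other
refinements we still have to pass from descending steps to $\SSw$-steps.

\begin{lem}\label{lem:normal forms}
We have $\NF(\SSw) \subseteq \NF(\RR)$.
\end{lem}
\begin{proof}
Suppose $s \in \NF(\SSw) \setminus \NF(\RR)$ has minimal size. Its proper
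subterms are $\RR$-normal forms, so by~\eqref{eq:ascending} every step from $s$
below the root is ascending. Consequently no persistent descending step leads
from $s$ to a term $t$ with $s > t$, for it would be an $\SSw$-step.

We claim that for every descending step from $s$ to a term $v$ there is a
persistent descending step from $s$ to a term $v'$ with $v \geqslant v'$. We
use induction on the axiom of the step. Only case~(b) of
Lemma~\ref{lem:removal} needs an argument. If $s = r\sigma$ and
$v = \ell\sigma$ then $v > \ell'\sigma$, and the induction hypothesis applies
to the descending step from $s$ to $\ell'\sigma$. If $s = \ell\sigma$ then a
smaller axiom gives a descending step from $s$ to $\ell'\sigma$. The induction
hypothesis yields a persistent descending step to a term $v'$ with
$s > \ell'\sigma \geqslant v'$, which we have just excluded. This proves the
claim.

By Lemma~\ref{lem:descent} there is a persistent descending step from
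$s = \ell\sigma$ to some term $t = r\sigma$. Choose it such that $t$ is minimal
with respect to $\sqsupset$. The term $\ell$ is not a variable, since otherwise
$r \to_\RR^+ \ell$ and the step would be ascending. From $s \not> t$ we infer
$t \notin \NF(\RR)$. So Lemma~\ref{lem:descent} gives a persistent descending
step from $t$ to some term $v$. We choose one at a position $q$ of maximal
length.
\begin{itemize}
\item If $q \notin \PosF(r)$ then this step takes place inside $\sigma(x)$ for
a variable $x$ of $r$. By~\eqref{eq:ascending} the term $\sigma(x)$ is not a
proper subterm of $s$, so $x$ does not occur in $\ell$. Performing the step in
$\sigma(x)$ gives a substitution $\sigma'$ with
$s = \ell\sigma' \sqsupset t \sqsupset r\sigma'$. This contradicts the
minimality of $t$.

\item If $q \in \PosF(r)$ then $v \approx s$ is an instance of a paramodulant
of $\EEw \cup \RRw$. It is an extended critical pair because $s \not> t$ and
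the step to $v$ is descending, and it is prime by the choice of $q$. Fairness
yields $s \downarrow_{\SSw} v$ or $s \leftrightarrow_{\EEi} v$. The former is
impossible as $s \in \NF(\SSw)$ and $s \sqsupset v$. In the latter case the
step from $s$ to $v$ is not ascending, so it takes place at the root and is
descending. The claim provides a persistent descending step from $s$ to a term
$v'$ with $t \sqsupset v \geqslant v'$. Again this contradicts the minimality
of $t$. \qedhere
\end{itemize}
\end{proof}

We can now prove the main result of this section, which we state with all its
assumptions.

\begin{thm}\label{thm:completeness}
Let $>$ be any reduction order that contains a complete presentation of
$\EE_0$. For every extension fair run from $\EE_0$, the TRS $\SSw$ is a
complete presentation of $\EE_0$. If the run is simplifying then
$\EEw = \varnothing$ and $\RRw$ is the canonical presentation of $\EE_0$
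contained in $>$.
\end{thm}
\begin{proof}
Let $\RR \subseteq {>}$ be a complete presentation. The TRS $\SSw$ is contained
in $>$ and in $\conv_{\EE_0}$. By Lemma~\ref{lem:normal forms}, every
$\SSw$-normal form of a term is its $\RR$-normal form. This proves the first
statement.

Let the run be simplifying, and suppose that
$s \in \NF(\RRw) \setminus \NF(\RR)$ is minimal with respect to $\succ$. By
Lemma~\ref{lem:normal forms} we have $s = C[\ell\sigma]$ with
$\ell \approx r \in \EEw^\pm$ and $\ell\sigma > r\sigma$. Then $s \succ r$ and
$r \in \NF(\RRw)$, so $r \in \NF(\RR)$. Hence $\ell \to_\RR^* r$, and the
equation is trivial or orientable, which is impossible. Therefore
$\NF(\RRw) \subseteq \NF(\RR)$. The sides of an equation in $\EEw$ would thus
be distinct convertible $\RR$-normal forms. It follows that
$\EEw = \varnothing$, and $\RRw = \SSw$ is a reduced complete presentation. It
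is unique by Theorem~\ref{thm:metivier}.
\end{proof}

Suitable runs are easy to generate. Let $\FF$ and $\EE_0$ be finite and let $>$
be decidable. Consider the procedure that repeats the following three phases.
\begin{enumerate}
\item Apply the inference rules other than \textsf{deduce} exhaustively,
rewriting with rules only and giving \textsf{orient} the lowest priority.
\item Stop if no equation is left and all critical pairs are joinable.
\item Add all extended critical pairs of the current state and all extensions
of its equations.
\end{enumerate}

\begin{cor}\label{cor:procedure}
The procedure stops if and only if $>$ contains a finite complete presentation
of $\EE_0$. In that case it returns the canonical one.
\end{cor}
\begin{proof}
Phase~(1) terminates: every inference decreases the multiset of all sides with
respect to $>$, except for \textsf{orient}, which does not increase it and
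decreases the number of equations. The left-hand side of a new rule is
irreducible, so no two rules have left-hand sides that are variants. Hence
phase~(1) ends in a simplified state. If the procedure stops then its rules
form a canonical presentation by the critical pair lemma.

Suppose that $>$ contains a finite complete presentation and the procedure does
not stop. Every finite part of the limit is present at the end of some
phase~(1). So the run is simplifying, and extension fair with
${\sqsupset} = {>}$. By Theorems~\ref{thm:completeness} and~\ref{thm:metivier},
$\RRw$ is a finite complete presentation. It is therefore present at the end of
some phase~(1), and then the test in phase~(2) succeeds. This is a
contradiction.
\end{proof}

Extensions are related to the functional reflexive axioms of Robinson and
Wos~\cite{RW69} and to the extended rules of Peterson and Stickel~\cite{PS81}.
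The ranks and labels are adapted from proof orders~\cite{BDH86} and from the
proof of Devie's theorem in~\cite[Section~8.2]{HMSW19}. The choice of a minimal
target in Lemma~\ref{lem:normal forms} and the argument for simplifying runs
follow the ground-total case; see~\cite{BDP89} and
\cite[Lemmata~8.7 and~8.9]{HMSW19}. What is new is extension fairness and its
use in Lemmata~\ref{lem:extension} and~\ref{lem:peaks}. Unlike the results
in~\cite{BGNR03,BR13}, Theorem~\ref{thm:completeness} admits every
simplification step of ordered completion.

\section{Undecidability}\label{sec:undecidability}

For a ground-total order, a finite fair and simplifying run that ends with an
equation proves that the order contains no complete presentation. The procedure
of Corollary~\ref{cor:procedure} never gives such a negative answer. One may ask
for a test that is applied when ordered completion is stuck and tells whether
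it is worth continuing. We show that there is none. The orders used below have
the form $\to_\cU^+$ for a finite terminating TRS $\cU$, so they are decidable.

\begin{thm}\label{thm:undecidable}
The following problem is undecidable. Given a finite terminating TRS $\cU$ and a
finite, fair, and simplifying run for the order $\to_\cU^+$ that starts from a
finite ES and ends with a single ground equation, does $\to_\cU^+$ contain a
complete presentation of the ES? The same holds for finite complete
presentations.
\end{thm}
\begin{proof}
Fix a finite semigroup presentation with alphabet $\Sigma$ and relations
$s_j \approx t_j$ whose word problem is undecidable~\cite{P47}. Letters are read
as unary function symbols. Let $u$ and $v$ be distinct non-empty words and put
$Z = \{\m{a}\} \cup \{ \alpha(x) \mid \alpha \in \Sigma \}$. The TRS $\cB$
consists of the following rules, for all $j$ and all $\zeta \in Z$:
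\begin{align*}
\m{f}(\m{a}) &\to \m{g}(\m{c}(\m{a},\m{b})) &
\m{e}_j(y,y,x) &\to s_j(x) & \m{k}_\zeta(u(\m{d}),x) &\to \zeta \\
\m{f}(\m{b}) &\to \m{g}(\m{c}(\m{a},\m{b})) &
\m{e}_j(y,\m{g}(y),x) &\to t_j(x) & \m{k}_\zeta(v(\m{d}),x) &\to \m{d} \\
\m{c}(x,x) &\to \m{f}(x)
\end{align*}
The TRS $\cC$ consists of $\m{c}(x,x) \to \m{f}(x)$,
$\m{g}(\m{f}(\m{d})) \to \m{f}(\m{d})$, and the rules that rewrite each of
$\m{b}$, $\zeta$, $\m{e}_j(y,y,x)$, $\m{e}_j(y,\m{g}(y),x)$, and
$\m{k}_\zeta(\m{d},x)$ to $\m{d}$. Let
$\cA = \cB \cup \{\m{a} \approx \m{b}\}$ and $\cU = \cB \cup \cC$. Termination
of $\cU$ follows by extending the interpretation of Example~\ref{exa:order} with
\[
\alpha(x) = x + \dg{1} \qquad \m{k}_\zeta(x,y) = x + y + \dg{2} \qquad
\m{e}_j(x,y,z) = x + y + z + \dg{N}
\]
where $N$ exceeds the lengths of all $s_j$ and $t_j$.

The only term below $\m{a}$ or $\m{b}$ in $\to_\cU^+$ is $\m{d}$. Starting from
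$\cA$ and orienting $\cB$ we thus reach the simplified state
$(\{\m{a} \approx \m{b}\},\cB)$. Its non-trivial extended critical pairs are
the two rules for $\m{f}$, so the run is fair. We show that $\to_\cU^+$ contains
a finite complete presentation of $\cA$ if $u$ and $v$ are equal in the
semigroup, and no complete presentation otherwise.

Suppose they are equal. As in Example~\ref{exa:intro} we have
$\m{c}(\m{a},\m{b}) \conv_\cA \m{g}(\m{c}(\m{a},\m{b}))$ and hence
$s_j(x) \conv_\cA t_j(x)$ for all $j$. So $u(\m{d}) \conv_\cA v(\m{d})$, and
thus $\zeta \conv_\cA \m{d}$ for all $\zeta \in Z$. It follows that all rules
of $\cC$ are consequences of $\cA$. Conversely, $\cC$ joins all equations of
$\cA$. Its only critical pairs are
$\m{e}_j(\m{f}(\m{d}),\m{f}(\m{d}),x) \approx \m{d}$, which are joinable. So
$\cC$ is a complete presentation of $\cA$.

Suppose they are not equal. We construct a model of $\cA$. Its carrier is the
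semigroup together with a new identity $1$ and a new zero $0$. Letters act by
left multiplication and $\m{d}$ denotes $1$. The symbols $\m{a}$, $\m{b}$,
$\m{c}$, $\m{f}$, and $\m{g}$ have the constant value $0$, and
$\m{e}_j(y,y',x)$ is $s_j(x)$. Finally, $\m{k}_\zeta(y,x)$ is the value of
$\zeta$ if $y$ is the value of $u(\m{d})$, and $1$ otherwise. All equations of
$\cA$ hold but $\m{a} \approx \m{d}$ does not. A complete presentation contained
in $\to_\cU^+$ would have to join $\m{a}$ and $\m{b}$ in $\m{d}$, so there is
none.
\end{proof}

Hence every correct procedure that finds a finite complete presentation
whenever the order contains one must diverge on some inputs on which ordered
completion stops with failure. The device of collapsing a presentation as soon
as two words become equal is Markov's~\cite{M51}. Here it is combined with
Example~\ref{exa:intro}, which hides the semigroup relations from the critical
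pair computation.

\section{Conclusion}\label{sec:conclusion}

We have shown that ordered completion is not complete in general, which answers
the question in~\cite{HMSW19}. The failure cannot be avoided by the choice of
the order or the strategy, and with ordinary simplification it cannot be
avoided by further overlaps at non-variable positions. Extending unorientable
equations restores completeness for all reduction orders.

Some questions remain. Extensions generate many equations, and it would be
useful to have criteria that identify the function symbols and argument
positions for which they can be omitted. The limit in Theorem~\ref{thm:linear}
is simplified, but some of its rules can still be rewritten by oriented
instances of equations. We do not know whether there is a linear counterexample
when such steps are applied exhaustively. Finally, in contrast to the proofs
in~\cite{HMSW19}, those in this paper have not been formalized.

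\end{document}
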